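\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fib}[1]{\langle #1\rangle}
\newcommand{\dimH}{\dim_{\mathrm H}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

\begin{document}
\title{The Hausdorff dimension of the unlocked parameters in periodically driven spiking models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a one-dimensional integrate-and-fire model with an arbitrary smooth field and an arbitrary piecewise-smooth periodic input, which cannot push the state across the threshold during some part of the period. For monotonic fields and square waves, Granados, Krupa and Cl\'ement showed that the firing rate is a devil's staircase. We remove both restrictions and measure the set of parameters for which the system is not phase locked.\\
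We prove that this set has Hausdorff dimension at most $1/3$, so that the staircase is complete, and that the constant $1/3$ cannot be lowered. The dimension is $0$ for piecewise constant inputs. For sinusoidal inputs it is exactly $1/5$, whatever the field, unless the firing rate is constant. The same value is obtained for the parameters at which the upper endpoint of the rotation interval of the non-invertible Arnold map is irrational.
\end{abstract}

\section{Introduction}
An integrate-and-fire model describes an excitable cell by a scalar differential equation and a reset, which stands for a spike. Under a periodic stimulus the spikes may lock to the input, and the firing rate then stays constant over a range of parameters. Since the work of Keener, Hoppensteadt and Rinzel~\cite{KHR} this has been studied by means of circle maps; see~\cite{Bre} for the general theory. A basic question is how many parameters escape locking.

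Granados, Krupa and Cl\'ement~\cite{GKC} treated a decreasing field with a subthreshold equilibrium, forced by a square wave. They showed that the periodic orbits are organized by period adding and that the firing rate is a devil's staircase. Their proof reduces the system to a piecewise contraction with one discontinuity, a class surveyed in~\cite{GAK}.

For monotone circle maps with gaps, or equivalently for their inverses, which have flat intervals, the parameters with irrational rotation number are known to be rare in several settings. After the work of Keener~\cite{Kee} and Boyd~\cite{Boy}, Veerman~\cite{Vee} proved that they have Hausdorff dimension zero when there is one flat interval and the logarithm of the derivative has bounded variation outside it. Levi and Okunev~\cite{LO} obtained dimension zero for expanding maps with several flat intervals. For affine contractions, Janson and \"Oberg~\cite{JO} recently determined the logarithmic Hausdorff measures of this set.

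These results do not cover smooth inputs. In that case the gaps are created by trajectories that graze the threshold. The map then has a square root singularity on one side of each gap, and saddle-node bifurcations appear along with the border collisions~\cite{DGS}. The closest result for such maps is due to \'Swi\k{a}tek~\cite{Swi}, who proved that the irrational parameters have Lebesgue measure zero in the families with one flat interval that govern the endpoints of rotation intervals. The geometry of individual maps with a critical flat interval is studied in~\cite{GJSTV,PT}. To our knowledge, the dimension of the set of irrational parameters has not been determined in the presence of grazing.

In this work we show that it need not be zero. With one grazing point it equals $1/5$. With any number of them it is at most $1/3$, and this bound is optimal. The reason is that one end of each locking interval is a saddle-node, near which the smaller locking intervals shrink only polynomially. This competes with the strong contraction caused by the gaps, and prevails when the partial quotients of the rotation number grow doubly exponentially.

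Several of our tools have well-known ancestors. Polynomial scaling near saddle-nodes was used by Graczyk and \'Swi\k{a}tek~\cite{GS} to obtain the lower bound $1/3$ for critical circle homeomorphisms. Our estimates of the passage near a saddle-node are variants of Yoccoz's lemma (see~\cite{FM}), our distortion bound is a one-sided Koebe principle (see~\cite{MS}), and Cantor sets with doubly exponential partial quotients appear in~\cite{Luc}. We prove all the versions that we need.\\

\noindent The paper has the following structure. Section~\ref{sec:results} introduces the system and the relevant circle maps, and states the results. Section~\ref{sec:proofs} contains the proofs of the dimension estimates. Section~\ref{sec:examples} gives examples, one of which shows that $1/3$ is optimal.

\section{Background and results}\label{sec:results}
Let us consider the system
\begin{equation}\label{eq:system}
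\dot x=f(x)+I_\lambda(t),\qquad I_\lambda=I+\lambda P,\qquad x=\theta\longrightarrow x=0,
\end{equation}
with $x\in[0,\theta)$, $f\in C^\infty(\RR)$ and $\lambda$ in an open interval $\Lambda$. The functions $I$ and $P$ are $T$-periodic. They have finitely many switching times per period and are $C^\infty$ on the closed intervals between them. At a switching time, any condition on their values refers to both lateral limits. We write
\[
v_\lambda(t)=f(\theta)+I_\lambda(t)
\]
for the velocity at the threshold, and assume that for every $\lambda\in\Lambda$
\begin{enumerate}[H.1]
\item $f(0)+I_\lambda(t)>0$ for all $t$;
\item $v_\lambda(t)<0$ for some $t$;
\item $P\ge0$, and $P(t)>0$ whenever $v_\lambda(t)\ge0$.
\end{enumerate}
Condition H.3 holds if $\lambda$ is a constant bias. All three conditions hold in the setting of~\cite{GKC}, with $\lambda$ the amplitude of the pulse.

The \emph{firing rate} $r(\lambda)$ is the asymptotic number of spikes per unit time, and $\eta=rT$ is the \emph{firing number}. As we recall in proposition~\ref{pro:monotone}, $r$ does not depend on the initial condition and is continuous and nondecreasing. Hence each rational value of $\eta$ is taken on an interval, and these \emph{plateaus} are ordered as in the Farey tree. We are interested in the set of unlocked parameters,
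\[
E=\{\lambda\in\Lambda:\ \eta(\lambda)\notin\mathbb{Q}\}.
\]

\begin{theorem}\label{theo:main}
Assume H.1--H.3.
\begin{enumerate}[i)]
\item $\dimH E\le 1/3$. In particular, the plateaus have full measure in $\Lambda$.
\item If $I$ and $P$ are piecewise constant, then $\dimH E=0$.
\item Let $I$ and $P$ be $C^\infty$ and let $r$ be non-constant. Suppose that, whenever $r(\lambda)>0$, the function $v_\lambda$ has exactly two zeros per period, both simple. Then $\dimH E=1/5$.
\item For each $m\ge1$ there is a system satisfying H.1--H.3, with $f(x)=-x$, $P=1$ and $I\in C^\infty$, for which
\[
\dimH E\ge\frac{2^m-1}{3\cdot2^m-1}.
\]
Hence the constant in i) is optimal.
\end{enumerate}
\end{theorem}

Part \emph{ii)} is included for comparison, and its proof follows Veerman's idea of deducing hyperbolicity from bounded variation. Condition H.2 cannot be dropped, as we will see in section~\ref{sec:examples}.\\

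We deduce theorem~\ref{theo:main} from a result on circle maps. By a \emph{lift} we mean a strictly increasing, left continuous map $F:\RR\to\RR$ with $F(x+1)=F(x)+1$. Its \emph{inverse} $G(t)=\max\{x:F(x)\le t\}$ is continuous and nondecreasing. We use the following classical facts (see~\cite{RT,GAK}).
\begin{itemize}
\item The rotation number $\rho(F)=\lim F^n(x)/n=-\rho(G)$ exists and is independent of $x$. It is monotone in $F$, and continuous under uniform convergence of $G$.
\item If $F^q(x)\ge x+p$ for some $x$, then $\rho(F)\ge p/q$. The same holds with both inequalities reversed.
\item If $\alpha=\rho(F)$ is irrational, there is a continuous nondecreasing $h$ with $h(x+1)=h(x)+1$ and $h\circ G=h-\alpha$. In particular $h\circ F=h+\alpha$.
\end{itemize}

\begin{definition}
A discontinuous lift $F$ is a \emph{gap map} if $\RR$ is divided into intervals $(a,b]$, finitely many per period, on each of which
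\[
F(x)=\psi\big((b-x)^{1-\gamma}\big),\qquad 0\le\gamma<1,
\]
where $\psi$ is $C^2$ with $\psi'<0$ on $[0,(b-a)^{1-\gamma}]$, and $\gamma=0$ if $F$ is continuous at $b$. Both $\psi$ and $\gamma$ depend on the interval.

If $F$ is discontinuous at $b$, we call $b$ a \emph{jump} of \emph{exponent} $\gamma$, and we call it \emph{critical} if $\gamma>0$. Otherwise $b$ is a \emph{break}. A gap map is \emph{simple} if it has one jump per period and no breaks.
\end{definition}

For a family of lifts $F_\lambda$, with $\lambda$ in an open interval, we consider two conditions on the inverses. The constants $c,C>0$ may depend on a compact subinterval of parameters.
\begin{enumerate}[C.1]
\item $|G_{\lambda'}-G_\lambda|\le C|\lambda'-\lambda|$.
\item $G_{\lambda'}-G_\lambda\ge c(\lambda'-\lambda)$ for $\lambda'>\lambda$.
\end{enumerate}

\begin{theorem}\label{theo:maps}
Let $E^*$ be the set of $\lambda$ for which $F_\lambda$ is a gap map with irrational rotation number.
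\begin{enumerate}[a)]
\item Under C.1 and C.2, $\dimH E^*\le1/3$. The part of $E^*$ where $F_\lambda$ has no critical jump has dimension $0$. The part where $F_\lambda$ has one jump per period, of a given exponent $\gamma$, has dimension at most $\gamma/(2+\gamma)$.
\item Under C.1, if every $F_\lambda$ is simple with exponent $\gamma>0$ and $\rho(F_\lambda)$ is not constant, then $\dimH E^*\ge\gamma/(2+\gamma)$.
\end{enumerate}
\end{theorem}

\section{Dynamics of the firing map}\label{sec:proofs}
Throughout, $c$ and $C$ are positive constants that may change from line to line, and $u\asymp u'$ means $cu\le u'\le Cu$. We write $R_\eps(x)=x+\eps$. The inverse of $F\circ R_\eps$ is $G-\eps$, so C.1 and C.2 compare $F_{\lambda'}$ with the maps $F_\lambda\circ R_\eps$.

\subsection{Reduction to a family of gap maps}
We rescale time so that $T=1$, and modify $f$ away from $[0,\theta]$ so that it has compact support. Let $\varphi_\lambda(t;s)$ be the solution without reset that vanishes at $t=s$. By H.1 it has the sign of $t-s$, and
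\begin{equation}\label{eq:ds}
\partial_s\varphi_\lambda(t;s)=-\big(f(0)+I_\lambda(s)\big)\exp\int_s^tf'(\varphi_\lambda)<0 .
\end{equation}
The \emph{firing map} is $F_\lambda(s)=\min\{t:\varphi_\lambda(t;s)=\theta\}$. By~\eqref{eq:ds} and periodicity there are two cases. Either $F_\lambda\equiv\infty$ and $r(\lambda)=0$, or $F_\lambda$ is a lift and $r(\lambda)=1/\rho(F_\lambda)$ for all initial conditions. Let $\Lambda^+$ be the set of parameters of the second kind.

\begin{prop}\label{pro:monotone}
The set $\Lambda^+$ is an open interval (possibly empty) on which C.1 and C.2 hold. The firing rate is continuous and nondecreasing on $\Lambda$. In the interior of a plateau $\eta=q/p>0$ there is a $pT$-periodic solution with $q$ spikes.
\end{prop}
\begin{proof}
If $\varphi_\lambda(t;s)=\theta$, then $\varphi_\lambda(t;s-1)>\theta$, so $\Lambda^+$ is open. Since $P\ge0$, it contains every parameter larger than one of its points. If its lower endpoint belongs to $\Lambda$, the interspike times tend to infinity there by continuous dependence, and $r\to0$.

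Let $\lambda$ range over a compact part of $\Lambda^+$, so that the interspike times are bounded. By H.3 and compactness there is $c>0$ such that $P(t)\ge c$ whenever $f(x)+I_\lambda(t)>0$ for some $x\in[\theta-c,\theta]$. Before each spike the solution crosses this strip with bounded speed. Hence $\int_s^{F_\lambda(s)}P\asymp1$.

Let $\lambda'=\lambda+\eps$ with $\eps>0$. For bounded $t-s>0$ we have $\varphi_{\lambda'}(t;s)-\varphi_\lambda(t;s)\asymp\eps\int_s^tP$ and $-\partial_s\varphi\asymp1$. Therefore
\[
F_{\lambda'}(s+c\eps)\le F_\lambda(s),\qquad F_\lambda(s-C\eps)\le F_{\lambda'}(s).
\]
These are C.2 and C.1, and they give the monotonicity and continuity of $r$.

Finally, if $F_\lambda^q(x)>x+p$ for all $x$, then $\rho(F_\lambda\circ R_\eps)>p/q$ for all $\eps>0$. By C.2 this is impossible inside the plateau, and the reverse inequality is excluded in the same way. So the increasing map $F_\lambda^q-p$ sends some compact interval into itself, and has a fixed point.
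\end{proof}

We call $\lambda\in\Lambda^+$ \emph{regular} if all zeros of $v_\lambda$ are simple and none is a switching time.

\begin{prop}\label{pro:gap}
The non-regular parameters have Hausdorff dimension zero. For regular $\lambda$, $F_\lambda$ is a gap map. Its jumps come from distinct times at which $v_\lambda$ passes from positive to negative values. The exponent is $1/2$ if this happens at a zero, and $0$ if it happens at a switching time. If $I$ and $P$ are $C^\infty$, there are no breaks.
\end{prop}
\begin{proof}
By H.3, $P>0$ at the zeros of $v_\lambda$. So, with finitely many exceptions, a non-regular $\lambda$ is a critical value of $-(f(\theta)+I)/P$ on $\{P>0\}$. The critical values of a $C^\infty$ function of one variable have dimension zero~\cite[3.4.3]{Fed}.

Let $\lambda$ be regular. Let $\Gamma(t)$ be the solution $s$ of $\varphi_\lambda(t;s)=\theta$, or $-\infty$ if there is none. Then $G_\lambda(t)=\max_{t'\le t}\Gamma(t')$. Where $\Gamma$ is finite it is continuous, and
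\[
\Gamma'(t)=\frac{v_\lambda(t)}{f(0)+I_\lambda(\Gamma(t))}\exp\Big(-\int_{\Gamma(t)}^tf'(\varphi_\lambda)\Big).
\]
Thus $G_\lambda$ is constant on the intervals where $v_\lambda<0$, which exist by H.2.

Let $(t_-,t_+)$ be a maximal interval where $v_\lambda>0$. There are finitely many per period. Since $\Gamma(t_-)<G_\lambda(t_-)$, either $G_\lambda$ is constant on it, or $G_\lambda$ is constant up to some $t_0>t_-$ and equals $\Gamma$ on $[t_0,t_+]$. On $[t_0,t_+]$ the function $\Gamma$ is piecewise smooth. Its lateral derivatives are positive, except that $\Gamma'(t_+)=0>\Gamma''(t_+)$ from the left if $t_+$ is a zero of $v_\lambda$. In this last case its inverse $F_\lambda$ is, to the left of $b=\Gamma(t_+)$, a smooth function of $\sqrt{b-s}$ with nonzero derivative. All the claims follow.
\end{proof}

By these two propositions, theorem~\ref{theo:maps} implies parts \emph{i)}--\emph{iii)} of theorem~\ref{theo:main}. Indeed, in \emph{ii)} there are no critical jumps, and in \emph{iii)} the maps are simple with $\gamma=1/2$. The rest of this section proves theorem~\ref{theo:maps}.

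\subsection{Distortion, gaps and bridges}
We fix a gap map $F$, on which the constants may now depend. At breaks we use right derivatives. Let $\delta(x)$ be the distance from $x$ to the first critical jump to its right, with $\delta=\infty$ if there is none. For a map $g$ we write $N_g=g''/g'$. Away from jumps and breaks,
\begin{equation}\label{eq:N}
c/\delta-C\le N_F\le C/\delta+C .
\end{equation}
If there are critical jumps, then also $F'\asymp\delta^{-\gamma}$, where $\gamma$ is the exponent of the next one.

Let $\nu$ be a large multiple of Lebesgue measure on the circle, plus a large atom at each break. Let $U$ be an interval without jumps, with left endpoint $x$, and put $\vartheta=|U|/\delta(x)\le1$. By~\eqref{eq:N}, $\log F'$ decreases by at most $\nu(U)$ between any two points of $U$, and
\begin{equation}\label{eq:slope}
e^{c\vartheta-\nu(U)}\le\frac{|F(U)|}{F'(x)|U|}\le e^{C\vartheta+\nu(U)} .
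\end{equation}
For the upper bound with $\vartheta>1/2$ one uses $F'\asymp\delta^{-\gamma}$ and $\gamma<1$ instead of~\eqref{eq:N}.

We say that $U$ is \emph{admissible up to time $k$} if the intervals $U_j=F^j(U)$, $0\le j<k$, contain no jump and cover each point of the circle at most ten times. Then $\sum_{j<k}\nu(U_j)\le C$.

\begin{lem}\label{lem:distortion}
Let $U$ be admissible up to time $k$.
\begin{enumerate}[i)]
\item $DF^k(x)\le C\,DF^k(x')$ for $x<x'$ in $U$.
\item If $U$ is the union of an interval $B$ and an interval $H$ to its right, with $|B|\le|H|$, then $DF^k\asymp|F^k(B)|/|B|$ and $|N_{F^k}|\le C/|B|$ on $B$.
\item Let $U=[x,z)$ and $\Pi_k(x)=\sum_{j<k}DF^j(x)/\delta(F^j(x))$. Either $\Pi_k(x)\ge c/|U|$, or $|F^k(U)|\le C\,DF^k(x)|U|$ and no $U_j$, $j<k$, has a critical jump as its right endpoint.
\end{enumerate}
\end{lem}
\begin{proof}
Part \emph{i)} follows from the chain rule and $\sum\nu(U_j)\le C$.

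For \emph{ii)}, let $B_j$ and $H_j$ be the iterates of $B$ and $H$, and let $\xi_j$ be their common endpoint. Put $r_j=|B_j|/|H_j|$ and $\vartheta_j=|H_j|/\delta(\xi_j)$. On $B_j$ we have $F'\le e^{\nu(U_j)}F'(\xi_j)$. Together with~\eqref{eq:slope} on $H_j$, this gives $r_{j+1}\le r_je^{-c\vartheta_j+2\nu(U_j)}$. So $\tilde r_j=r_j\exp(-2\sum_{i<j}\nu(U_i))$ satisfies $\tilde r_j-\tilde r_{j+1}\ge c\,\tilde r_j\vartheta_j$. Summing, we get
\[
\sum_{j<k}\frac{|B_j|}{\delta(\xi_j)}=\sum_{j<k}r_j\vartheta_j\le Cr_0\le C .
\]
Since $\delta\ge\delta(\xi_j)$ on $B_j$, inequality~\eqref{eq:N} bounds the variation of $\log DF^j$ on $B$ for all $j\le k$. Both claims follow, the second from $N_{F^k}=\sum_{j<k}(N_F\circ F^j)\,DF^j$.

For \emph{iii)}, put $\pi_j=DF^j(x)/|U_j|$ and $\vartheta_j=|U_j|/\delta(F^j(x))$, so that $\Pi_k(x)=\sum\pi_j\vartheta_j$. By~\eqref{eq:slope}, $\pi_j\ge c/|U|$ as long as $\sum_{i<j}\vartheta_i<1$. If $\sum_{j<k}\vartheta_j\ge1$, this gives the first alternative. Otherwise it gives the second, because $\vartheta_j=1$ when $U_j$ ends at a critical jump.
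\end{proof}

From now on $\alpha=\rho(F)$ is irrational, with partial quotients $a_n$ and convergents $p_n/q_n$. We write
\[
q_n\alpha-p_n=(-1)^n\beta_n,\qquad g_n=F^{q_n}-p_n .
\]
Recall that $q_{n+1}=a_{n+1}q_n+q_{n-1}$ and $1/(2q_{n+1})<\beta_n<1/q_{n+1}$. Any $q_n$ consecutive points of an orbit of $R_\alpha$ divide the circle into arcs of lengths $\beta_{n-1}$ and $\beta_{n-1}+\beta_n$. Hence $q_n$ consecutive rotations of an arc of length at most $4/q_n$ cover each point at most ten times. We use this without further mention when checking admissibility.

We write $\fib{O}=h^{-1}(O)$ for a set $O$, and call $\fib y$ the \emph{fibre} over $y$. Let $Y$ be the image under $h$ of the set of jumps, and let $M$ be its number of points per period. If $O$ is an interval or a point disjoint from $Y$, then $F$ maps $\fib O$ homeomorphically onto $\fib{O+\alpha}$.

The fibres over the points of $Y+k\alpha$, $k\ge1$, have positive length. We call them \emph{gaps}, and the least such $k$ is the \emph{age} of the gap. Since distinct fibres are disjoint, the lengths of the fibres over $Y+k\alpha$ tend to $0$ as $k\to\infty$. A \emph{bridge of level $n$} is a component of the complement of the gaps of age at most $q_n$. Its image under $h$ has length less than $2\beta_{n-1}<2/q_n$. The gap adjacent to a bridge on the right is its \emph{shield}.

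\begin{lem}\label{lem:shield}
There is a sequence $\omega_n\to0$ such that every bridge $B$ of level $n$, with shield $H$, satisfies $|B|\le\omega_n|H|$. Thus the bridges of level $n$ have total length at most $\omega_n$ per period.

If $H$ has age $k$, then $B=F^{k-1}(B^0)$ for an interval $B^0$ adjacent on the left to a gap of age one. For large $n$, the conclusions of lemma~\ref{lem:distortion} ii) hold on $B^0$ for all $F^j$, $j<k$.
\end{lem}
\begin{proof}
Write $B\cup H=\fib{(y',y]}$. The arcs $(y',y]-i\alpha$, $1\le i<k$, do not meet $Y$. So $B\cup H$ is the image under $F^{k-1}$ of an interval $B^0\cup H^0$ admissible up to time $k-1$, where $H^0$ has age one. There are finitely many such gaps $H^0$ per period, and $B^0$ lies in $\fib{(y^0-2/q_n,y^0)}$, where $y^0=h(H^0)$. Hence $|H^0|\ge c$ and $|B^0|\to0$ uniformly. Lemma~\ref{lem:distortion} \emph{i)} gives $|B|/|H|\le C|B^0|/|H^0|$, and part \emph{ii)} applies for large $n$.
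\end{proof}

\subsection{Passage near saddle-nodes}
Let $S_n=\bigcup_{0\le j<q_n}(Y-j\alpha)$. If $O$ is a component of $\RR\setminus S_n$, then $g_n$ is continuous on $W=\fib O$, and $g_n(W)=\fib{O+(-1)^n\beta_n}$ is a bridge of level $n$. The next lemma says that $g_n$ is definitely convex wherever its slope is close to one.

\begin{lem}\label{lem:convex}
There are $\kappa>0$ and $n_0$ such that the following holds for large $n$. Let $O=(y_-,y_+)$ be a component of $\RR\setminus S_n$ such that $W=\fib O$ lies in a bridge of level $n_0$. Let $x$ be a point whose first $q_n$ iterates, starting with $x$, are not breaks. If
\[
y_-+\beta_n<h(x)<y_+-\beta_n\quad\text{and}\quad|\log g_n'(x)|\le1,
\]
then $N_{g_n}(x)\ge\kappa/|W|$.
\end{lem}
\begin{proof}
We drop the index $n$ from $g_n$, $q_n$ and $\beta_n$. If $n$ is odd, the shield $H=\fib{y_+-\beta}$ of $g(W)$ lies in $W$, to the right of $x$. By lemmas~\ref{lem:distortion} \emph{i)} and~\ref{lem:shield},
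\[
g'(x)\le C|g(H)|/|H|\le C|g(W)|/|H|\le C\omega_n ,
\]
so the hypothesis fails for large $n$.

Let $n$ be even. Put $y=h(x)$, $U=[x,\sup W)$ and $D_j=DF^j(x)$. The intervals $F^j(U)$, $j<q$, lie in bridges of level $n_0$. Indeed, $O$ avoids $Y+i\alpha$ for all $-q<i\le q_{n_0}$. Since $D_j\le C|F^j(U)|/|U|$, inequality~\eqref{eq:N} gives
\[
N_g(x)\ge c\,\Pi_q(x)-C\sum_{j<q}D_j\ge c\,\Pi_q(x)-C\omega_{n_0}/|U| .
\]
It is therefore enough to bound $\Pi_q(x)|U|$ from below by a constant independent of $n_0$. Suppose that this quantity is very small. By lemma~\ref{lem:distortion} \emph{iii)}, $|g(U)|\le C|U|$. As $g(x)\in U$, the interval
\[
U^+=U\cup g(U)=\big[x,\min\fib{y_++\beta}\big)
\]
has length at most $C|U|$.

We now follow the shield of $x$ for $q$ iterations. Put $b_0=y_++\beta$. For $0\le j<q$, call $j$ a \emph{cut} if $(y,b_j]$ meets $Y-j\alpha$. In that case let $b_{j+1}$ be the least point of the intersection, and otherwise let $b_{j+1}=b_j$. Then $b_q=y_+$, and the number of cuts is between $1$ and $10M$. The fibres $H_j=\fib{b_j+j\alpha}$ are gaps, and $|H_q|=|H_0|$. Along a stretch of times without cuts, $D_j/|H_j|$ grows by at most a factor $C$, by lemma~\ref{lem:distortion} \emph{i)}.

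Let $j$ be a cut. The interval $U'=[x,\min\fib{b_{j+1}})\subset U^+$ is admissible up to time $j+1$, and $F^j(U')$ ends at the left endpoint $z$ of a fibre over $Y$. If $z$ were a critical jump, lemma~\ref{lem:distortion} \emph{iii)} would give $\Pi_q(x)\ge c/|U^+|$, contrary to our supposition. So $F'$ is bounded in a left neighbourhood of $z$. There are finitely many such $z$ per period, and $0<h(z)-h(F^j(x))<3/q$. Hence $F'(F^j(x))\le C$ for large $n$. As $H_{j+1}$ has age one,
\[
\frac{D_{j+1}}{|H_{j+1}|}\le C|H_j|\,\frac{D_j}{|H_j|}.
\]
Multiplying these estimates, we obtain $g'(x)=D_q\le C\prod_{j\text{ cut}}|H_j|$.

Regard the cuts as residues modulo $q$. Some cut $j$ is at distance $k\ge q/(10M)$ from the preceding one, and then $H_j$ is a fibre over $Y+k\alpha$. (For the first cut this uses $b_0=b_q+\beta$.) Its length tends to $0$ as $n\to\infty$, and all fibres have length at most $1$. This contradicts $g'(x)\ge1/e$.
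\end{proof}

We measure the displacement of $g_n$ by the periodic functions
\[
\Delta_n(y)=\big|\fib{[y-2\beta_n,y+2\beta_n]}\big| ,
\]
which are nonincreasing in $n$. We write $\mathbf m$ for Lebesgue measure in $y\in[0,1)$.

\begin{lem}\label{lem:steps}
For large $n$ and $0<\sigma\le1$,
\[
\mathbf m\{\Delta_n>\sigma\Delta_{n-1}\}\le\frac{C\log(2/\sigma)}{a_{n+1}\sqrt\sigma}+\frac C{q_n}.
\]
\end{lem}
\begin{proof}
Discard the components $O$ of $\RR\setminus S_n$ for which $W=\fib O$ is not in a bridge of level $n_0$. Their measure is at most $C/q_n$. Shorten each of the others by $\beta_n$ at both ends, and cut it at the points $h(b)-j\alpha$, where $b$ is a break and $0\le j<q_n$. This leaves at most $Cq_n$ open intervals $O'$ per period. On each $\fib{O'}$ the map $g=g_n$ is $C^2$. A \emph{step} is an interval with endpoints $x$ and $g(x)$ contained in $\fib{O'}$. We call it \emph{long} if its length is at least $\sigma|W|/4$.

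Put $t=\sqrt\sigma$. By lemma~\ref{lem:convex}, $\log g'$ crosses the levels in $[-1,1]$ only upwards. So $\fib{O'}$ splits into three consecutive intervals, on which $\log g'<-t$, $|\log g'|\le t$ and $\log g'>t$, respectively. The middle one has length at most $2t|W|/\kappa$, so an orbit makes at most $8t/(\kappa\sigma)$ long steps in it. In each of the other two, successive steps change monotonically by a factor at least $e^t$, so at most $1+t^{-1}\log(4/\sigma)$ of them are long. In total, an orbit makes at most $K=C\sigma^{-1/2}\log(2/\sigma)$ long steps.

For all but countably many $y$, the fibres over $y+\beta_n\mathbb Z$ are points, and those over $O'$ form a segment of an orbit of $g$. If $[y-2\beta_n,y+2\beta_n]\subset O'$, then $\Delta_n(y)$ is the sum of the lengths of four steps, while $\Delta_{n-1}(y)\ge|W|$. So $\Delta_n(y)>\sigma\Delta_{n-1}(y)$ forces one of these steps to be long. This happens for at most $4K$ points of each progression in $O'$, hence on a set of measure at most $4K\beta_n$. The remaining points of the undiscarded components are within $3\beta_n$ of their endpoints or of the cutting points. Summing, and using $q_n\beta_n<1/a_{n+1}$, we obtain the result.
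\end{proof}

\subsection{Distance to the plateaus and upper bounds}
We now estimate
\[
\eps_n=\min\{|\eps|:\ \rho(F\circ R_\eps)=p_n/q_n\}.
\]

\begin{lem}\label{lem:crossing}
Let $V$ be the closed interval with endpoints $x$ and $g_n(x)$, and let $1\le k\le q_n$. Suppose that, for $0\le j<k$, the map $F^j$ is continuous on $V$ and $DF^j\le K|F^j(V)|/|V|$ there. Then
\[
\eps_n\le K\Big(\sum_{j<k}|F^j(V)|^{-1}\Big)^{-1}.
\]
In particular, $\eps_n\le|g_n(x)-x|$ for every $x$.
\end{lem}
\begin{proof}
Let $\eps$ be the right-hand side and let $n$ be odd, so that $g_n(x)<x$. Put $t_0=g_n(x)$ and $t_{j+1}=F(t_j+\eps)$. Suppose that $t_j+\eps<F^j(x)$ for all $j<k$. Then the intervals $F^{-j}([t_j,t_j+\eps])$ are consecutive subintervals of $[t_0,x)$, of lengths at least $\eps|V|/(K|F^j(V)|)$. These lengths add up to at least $|V|$, which is impossible.

Hence $t_j+\eps\ge F^j(x)$ for some $j<k$, and so $t_{q_n}\ge F^{q_n}(x)=t_0+p_n$. This gives $\rho(F\circ R_\eps)\ge p_n/q_n$, and $\eps_n\le\eps$ by continuity. For even $n$ use $-\eps$ and reverse the inequalities. The last claim is the case $k=K=1$.
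\end{proof}

\begin{prop}\label{pro:distance}
\begin{enumerate}[i)]
\item $n^{-1}\log\eps_n\to-\infty$.
\item Suppose that $n^{-1}\log q_n\to\infty$, and let $\tau>0$. Then $\eps_n\le q_n^{-1}q_{n+1}^{-2+\tau}$ for all large $n$ such that $a_{n+1}\ge16M$.
\item If there is no critical jump, then $\eps_n\le Ce^{-cq_n}$.
\end{enumerate}
\end{prop}
\begin{proof}
\emph{i)} Fix $k$ such that $4Mq_{n+1}\beta_{n+k}\le1/2$ for all $n$. For at least half of the $y$, the interval $\fib{[y-2\beta_{n+k},y+2\beta_{n+k}]}$ lies in a bridge of level $n+1$. The shield of this bridge is over a point within $2\beta_n$ of $y$, so $\Delta_{n+k}(y)\le\omega_{n+1}\Delta_n(y)$. Hence $\int\log(\Delta_n/\Delta_{n+k})\,d\mathbf m\to\infty$, and $n^{-1}\int\log\Delta_n\,d\mathbf m\to-\infty$. By lemma~\ref{lem:crossing}, $\eps_n\le\Delta_n(y)$ for every $y$, which proves \emph{i)}.

\emph{ii)} Let $\xi_i=\min\{\log(\Delta_{i-1}/\Delta_i),\,2\log a_{i+1}\}\ge0$. For $0<\tau'<1$, lemma~\ref{lem:steps} with $\sigma=a_{i+1}^{-2+\tau'}$ gives, for large $i$,
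\[
\int(2\log a_{i+1}-\xi_i)\,d\mathbf m\le2\tau'\log a_{i+1}+C_{\tau'} .
\]
The integrands are nonnegative. Moreover, $\sum_{i\le n}\log a_{i+1}=\log q_{n+1}+O(n)$ and $n=o(\log q_{n+1})$. So the sum of these integrals over $i\le n$ is $o(\log q_{n+1})$. By Markov's inequality, the set
\[
Z_n=\{y:\ \Delta_n(y)>q_{n+1}^{-2+\tau/2}\}
\]
satisfies $\mathbf m(Z_n)\to0$.

Let $a_{n+1}\ge16M$ and $k=\lfloor q_n/(8M)\rfloor$. We choose $y$ with three properties.
\begin{itemize}
\item $\fib{[y-2\beta_n,y+2\beta_n]}$ lies in a bridge of level $n$. This fails on a set of measure at most $4Mq_n\beta_n\le1/4$.
\item The shield of this bridge has age greater than $k$. This excludes measure at most $2Mk/q_n\le1/4$.
\item At least half of the points $y-j\alpha$, $0\le j<k$, are outside $Z_n$. This fails on a set of measure at most $2\mathbf m(Z_n)$.
\end{itemize}
Take $x$ with $h(x)=y-(k-1)\alpha$, and let $V$ be as in lemma~\ref{lem:crossing}. By lemma~\ref{lem:shield}, the hypotheses of lemma~\ref{lem:crossing} hold with $K=C$. At least $k/2$ of the intervals $F^j(V)$, $j<k$, have length at most $q_{n+1}^{-2+\tau/2}$. Thus $\eps_n\le Cq_n^{-1}q_{n+1}^{-2+\tau/2}$, which proves \emph{ii)}.

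\emph{iii)} Here $\log F'$ has bounded variation on the circle. The first $q_n$ iterates of any two points can be matched so that the images under $h$ of matched points are within $3/q_n$ modulo $1$. The arcs joining them cover each point a bounded number of times, so $\sup DF^{q_n}\le C\inf DF^{q_n}$. The integral of $DF^{q_n}$ over a fixed gap tends to $0$. Hence $\sup DF^{q_n}\le1/2$ for some $n$, and $DF^k\le Ce^{-ck}$ for all $k$.

With $k=\lfloor q_n/(4M)\rfloor$, choose $y$ such that $[y-\beta_n,y+\beta_n]$ avoids $Y+j\alpha$ for $1\le j\le k$. Then $\fib{[y-\beta_n,y+\beta_n]}$ is the continuous image under $F^k$ of an interval of length at most $1$. So $\eps_n\le Ce^{-ck}$ by lemma~\ref{lem:crossing}.
\end{proof}

When there is one jump per period we can say more. We then place the jump at $0$ and take $h(0)=0$. By lemma~\ref{lem:shield}, $\fib0=\{0\}$. We write $J_k=\fib{k\alpha}$ and $l_k=|J_k|$, and translate these gaps by integers when convenient. The left endpoint of $J_k$ is $F^k(0)$. For even $n$, the bridge of level $n$ containing $0$ has shield $J_{q_n}$. Thus, for large even $n$,
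\begin{equation}\label{eq:u}
\eps_n\le u_n:=g_n(0)\le l_{q_n}.
\end{equation}

\begin{prop}\label{pro:onejump}
Let $F$ have one jump per period, of exponent $\gamma>0$. Then
\[
\liminf_{n\to\infty}\frac{\log\eps_n}{\log q_n}=-\infty\qquad\text{or}\qquad\limsup_{n\to\infty}\frac{\log q_{n+1}}{\log q_n}\ge\frac1\gamma .
\]
\end{prop}
\begin{proof}
Let $n$ be even and large, $a=a_{n+1}$ and $b=a_{n+2}$. Let $(q,q')$ be one of the pairs
\[
(q_n,\ q_{n-1}+iq_n),\ 0\le i<a,\qquad(q_n+iq_{n+1},\ q_{n+1}),\ 0\le i<b .
\]
These are the denominators of Farey neighbours $p/q<\alpha<p'/q'$. Hence the arcs $[q'\alpha-p',0)+j\alpha$, $0\le j<q$, are disjoint modulo $1$. So the interval from $J_{q'+1}$ to $J_1$, both included, is admissible up to time $q-1$, and $l_{q+q'}/l_q\le Cl_{q'+1}/l_1$. Also $l_{q'+1}\le Cl_{q'}^{1-\gamma}$. Therefore, for a suitable constant $C'$, the numbers $X_k=\log(1/l_k)-C'$ satisfy
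\[
X_{q+q'}\ge X_q+(1-\gamma)X_{q'} .
\]
They are positive for large $k$. Running through the pairs above, we get
\begin{equation}\label{eq:X}
X_{q_{n+2}}\ge(1+b\kappa_a)X_{q_n},\qquad\kappa_a=\sum_{i=1}^a(1-\gamma)^i .
\end{equation}
Note that $\kappa_a$ increases to $1/\gamma-1$.

Suppose that $q_{n+1}\le q_n^\chi$ for all large $n$, with $\chi<1/\gamma$. Fix $\tau>0$ with $2\tau<\min\{1-\gamma,\,1/\gamma-\chi\}$. For large even $n$ we have $\log q_{n+1}\le(1+\kappa_a-2\tau)\log q_n$. For large $a$ this follows from our supposition, and for bounded $a$ from $q_{n+1}\le(a+1)q_n$. Since $\log(b+1)\le\tau b\log q_n$, we obtain
\[
\log q_{n+2}\le\big(1+b(\kappa_a-\tau)\big)\log q_n .
\]
Comparing with~\eqref{eq:X}, the ratio $X_{q_n}/\log q_n$ is multiplied by at least $1+\tau\gamma$ when $n$ increases by $2$. So it tends to infinity, and~\eqref{eq:u} gives the first alternative.
\end{proof}

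\begin{proof}[Proof of theorem~\ref{theo:maps} a)]
We may restrict $\lambda$ to a compact subinterval. Let $\lambda\in E^*$ and $F=F_\lambda$. By C.2 and the continuity of the rotation number, for large $n$ the parameter $\lambda$ is within $C\eps_n$ of an endpoint of the plateau of $p_n/q_n$.

Consider first the $\lambda$ for which $\liminf\log\eps_n/\log q_n=-\infty$. For every $K$, they lie in infinitely many of the intervals of radius $q^{-K}$ centred at the endpoints of the plateaus of fractions $p/q$. There are $O(q)$ relevant fractions with denominator $q$. So these $\lambda$ form a set of dimension at most $2/K$ for every $K$, hence $0$. By proposition~\ref{pro:distance} \emph{iii)}, this covers the maps without critical jumps.

For the other $\lambda$, proposition~\ref{pro:distance} \emph{i)} forces $n^{-1}\log q_n\to\infty$. In particular the $a_n$ are unbounded. By proposition~\ref{pro:distance} \emph{ii)}, for every small $\tau>0$ we have $C\eps_n\le q_n^{-D+\tau}$ infinitely often, with $D=3$. In the case of one jump, proposition~\ref{pro:onejump} allows us to take $D=1+2/\gamma$.

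Given $\tau$, choose $K$ with $e^{-\tau K}\zeta(1+\tau)<1$, where $\zeta$ is the Riemann zeta function. For large $n$ we have $q_n\ge e^{Kn}$. Summing over all finite continued fractions $[0;a_1,\dots,a_n]$ with this property, and using $q_n\ge a_1\cdots a_n$, we get
\[
\sum q_n^{-1-2\tau}\le\sum_ne^{-\tau Kn}\zeta(1+\tau)^n<\infty .
\]
So the remaining $\lambda$ form a set of dimension at most $(1+2\tau)/(D-\tau)$. Letting $\tau\to0$, we obtain the bound $1/D$.
\end{proof}

\subsection{Simple maps and the lower bound}
We now show that the previous estimates are attained when the partial quotients of even index equal one. We keep the notation introduced before~\eqref{eq:u}.

\begin{prop}\label{pro:lower}
Let $F$ be simple with exponent $\gamma>0$, and let $a_n=1$ for all large even $n$. Then, for large even $n$,
\[
\rho(F\circ R_\eps)\le\frac{p_{n+1}}{q_{n+1}}\qquad\text{whenever}\qquad0\le\eps\le\exp(-C\gamma^{-n/2})\,q_{n+1}^{-3}.
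\]
\end{prop}
\begin{proof}
Put $s_k=DF^{k-1}(F(0))$. The iterates of $J_1$ are disjoint and contain no jump. So lemma~\ref{lem:distortion} \emph{i)} gives
\begin{equation}\label{eq:s}
DF^{k-1}\ge cs_k\ \text{ on }J_1,\qquad\text{and hence}\qquad cs_k\le l_k\le1 .
\end{equation}
Let $n$ be even and large, and write $q=q_n$, $q'=q_{n-1}$, $a=a_{n+1}$, $g=g_n$ and $s=s_q$. Let $x_0=g_{n-1}(0)$ and $x_{i+1}=g(x_i)$, and put $w_n=|x_0|$. Then $x_i$ is the left endpoint of $J_{q'+iq}$, and
\[
x_0<\dots<x_a=-w_{n+2}<0<x_{a+1}=u_{n+2}.
\]
The interval $[x_0,0)$ lies in $W=\fib{(-\beta_{n-1}-\beta_n,0)}$, and $g(W)$ is the bridge with shield $J_q$. We apply lemma~\ref{lem:shield} with $B^0=F(W)$. On $F(W)$ we get $DF^{j-1}\asymp s_j$ for $1\le j\le q$, and $|N_{F^{q-1}}|\le Cw_n^{\gamma-1}$. Consequently, on $[x_0,0)$,
\begin{equation}\label{eq:g}
g'(x)\asymp s|x|^{-\gamma},\qquad u_n-g(x)\asymp s|x|^{1-\gamma},\qquad|N_g(x)|\le C/|x| .
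\end{equation}
We set
\[
L_n=\max\{2,\ \log(1/w_n),\ \log(1/s_{q_n})\},\qquad\pi_n=s_{q_{n-1}}/w_n .
\]

\emph{Step 1: the next scale.} Let $y=\min\{w_n,c_1s^{1/\gamma}\}$, where $c_1$ is a small constant. Then $y\ge ce^{-L_n/\gamma}$. Since $g(-y)>-y$, \eqref{eq:g} gives $u_n\ge csy^{1-\gamma}-y$. For small $c_1$ this implies $u_n\ge csy^{1-\gamma}\ge y$.

The gap $J_{q_{n+2}}$ lies in $[u_{n+2},u_n]$, so $u_{n+2}\le u_n/2$ by~\eqref{eq:u}. Hence $u_n\asymp u_n-g(x_a)\asymp sw_{n+2}^{1-\gamma}$. It follows that
\begin{equation}\label{eq:w}
w_{n+2}\ge cy,\qquad g'(x_a)\ge cy/w_{n+2}.
\end{equation}

\emph{Step 2: growth of $L_n$.} For $i<a$ let $\vartheta_i=(x_{i+1}-x_i)/|x_i|<1$. By~\eqref{eq:g}, $|x_{i+1}|\le Cs|x_i|^{1-\gamma}$. With $t=(Cs)^{1/\gamma}$ this reads
\[
\log(|x_{i+1}|/t)\le(1-\gamma)\log(|x_i|/t).
\]
So $|x_i|\le Cy$ after at most $C\log L_n$ steps. The sum of the later $\vartheta_i$ is at most $\log(Cy/w_{n+2})\le C$. Thus $\sum_{i<a}\vartheta_i\le C\log L_n$.

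As in~\eqref{eq:slope}, the estimates~\eqref{eq:g} give $x_{i+2}-x_{i+1}\le e^{C\vartheta_i}g'(x_i)(x_{i+1}-x_i)$ for $i<a$. Since $x_1-x_0\le w_n$, we obtain
\begin{equation}\label{eq:chain}
s_{q'+iq}=s_{q'}\prod_{j<i}g'(x_j)\ge\pi_nL_n^{-C}(x_{i+1}-x_i),\qquad0\le i\le a .
\end{equation}
Taking $i=a$ we get $\pi_{n+2}\ge\pi_nL_n^{-C}$. By~\eqref{eq:w}, $s_{q_{n+2}}=s_{q_{n+1}}g'(x_a)\ge c\,\pi_{n+2}\,y$. Hence
\[
L_{n+2}\le L_n/\gamma+C\sum_{m\le n}\log L_m ,
\]
where $m$ runs over the even indices from some fixed one. This first gives $\log L_n=O(n\log n)$. The last sum is then polynomial in $n$, and therefore
\[
L_n=O(\gamma^{-n/2}),\qquad\log(1/\pi_n)\le Cn^2 .
\]
Below, $\Omega$ denotes a quantity of the form $\exp(C\gamma^{-n/2})$, with a varying constant $C$.

\emph{Step 3: the shortest step.} Let $\phi(x)=g(x)-x>0$ on $[x_0,x_a]$. By~\eqref{eq:g} and step 2, $|\phi''|\le\Omega$. At the endpoints we have $\phi(x_0)\ge l_{q'}\ge c\pi_nw_n\ge1/\Omega$ and $\phi(x_a)\ge w_{n+2}\ge1/\Omega$. Let $d=\min\phi$.

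If $d<1/(2\Omega)$, the minimum is attained at an interior point $x^*$. Then $\phi\le2d$ at the points of $[x^*,x_a]$ within $\sqrt{d/\Omega}$ of $x^*$, so $x_a$ is not one of them. The orbit of $x^*$ passes $x_a$ in at most $a$ steps. Hence $2da\ge\sqrt{d/\Omega}$. In either case $d\ge1/(4\Omega a^2)$. By~\eqref{eq:chain},
\[
s_{q'+iq}\ge\Omega^{-1}a^{-2},\qquad0\le i\le a .
\]

\emph{Step 4: all derivatives.} Every $k$ with $q'<k\le q_{n+2}$ can be written as $k=q'+iq+j$, with $0\le i\le a$ and $1\le j\le q$. Since $F(x_i)\in F(W)$ and $F'\ge c$,
\[
s_k=s_{q'+iq}\,DF^j(x_i)\ge c\,s_{q'+iq}\,s_j .
\]
Thus $\min_{k\le q_{n+2}}s_k\ge\Omega^{-1}a^{-2}\min_{k\le q_n}s_k$. By induction,
\[
\min_{k\le q_{n+2}}s_k\ge\Omega^{-1}q_{n+1}^{-2}.
\]

\emph{Step 5: an orbit trapped in the gaps.} Let $t_1=F(0)$ and $t_{k+1}=F(t_k+\eps)$. While $t_k$ and $t_k+\eps$ lie in $J_k$, pull them back to $J_1$ by $F^{k-1}$. By~\eqref{eq:s}, the addition of $\eps$ advances the pulled-back point by at most $C\eps/s_k$. Suppose that
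\[
C\eps\sum_{k\le q_{n+1}}s_k^{-1}<l_1 .
\]
By step 4 this holds in the stated range of $\eps$. The pulled-back point then never leaves $J_1$, so $t_{q_{n+1}+1}\in J_{q_{n+1}+1}$. This gap lies to the left of $J_1+p_{n+1}$. Hence $(F\circ R_\eps)^{q_{n+1}}(t_1)<t_1+p_{n+1}$, and the result follows.
\end{proof}

\begin{proof}[Proof of theorem~\ref{theo:maps} b)]
Restrict $\lambda$ to a compact interval on which the continuous function $\rho(F_\lambda)$ is not constant. Fix $a_0,\dots,a_{2j_0}$ such that all irrationals with these first partial quotients are among its values. Let $\chi>1/\gamma$ and
\[
A_j=\lceil\exp(\chi^j)\rceil,\qquad Q_j=A_{j_0}\cdots A_j .
\]
Let $\mathcal K$ be the set of these irrationals $\alpha$ for which
\[
A_j\le a_{2j+1}<2A_j,\qquad a_{2j+2}=1\qquad(j\ge j_0).
\]
For each $\alpha\in\mathcal K$ choose a parameter $\lambda(\alpha)\in E^*$ with rotation number $\alpha$. Fixing the partial quotients up to $a_{2j+1}$ divides $\mathcal K$ into $Q_j$ cylinders of order $j$. Let $\mu$ be the probability measure that gives mass $1/Q_j$ to each of them. We have $q_{2j+1}=Q_j^{1+o(1)}$, $\gamma^{-j}=o(\log Q_j)$ and $\log Q_j/\log Q_{j-1}\to\chi$.

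Let $\alpha<\alpha'$ be in different cylinders of order $j$. Then $\alpha'$ is larger than the convergent $p_{2j+1}/q_{2j+1}$ of $\alpha$. By C.1, $F_{\lambda(\alpha')}\le F_{\lambda(\alpha)}\circ R_\eps$ with $\eps=C|\lambda(\alpha')-\lambda(\alpha)|$. Given $\tau>0$, proposition~\ref{pro:lower} therefore yields
\begin{equation}\label{eq:separation}
|\lambda(\alpha')-\lambda(\alpha)|\ge Q_j^{-3-\tau}\qquad\text{for }j\ge j_1(\alpha).
\end{equation}
There is a set $\mathcal K'\subset\mathcal K$ of positive outer measure on which $j_1$ is bounded.

Let $U$ be an interval of small length $R$, and choose $j$ with $Q_j^{-3-\tau}\le R<Q_{j-1}^{-3-\tau}$. By~\eqref{eq:separation}, the $\alpha\in\mathcal K'$ with $\lambda(\alpha)\in U$ lie in one cylinder of order $j-1$, and in at most $2RQ_j^{3+\tau}$ cylinders of order $j$. For $0<d<1/(1+(2+\tau)\chi)$, their outer measure is thus at most
\[
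\min\{Q_{j-1}^{-1},\,2RQ_j^{2+\tau}\}\le Q_{j-1}^{-(1-d)}\big(2RQ_j^{2+\tau}\big)^d\le CR^d .
\]
So $\sum|U_i|^d\ge c$ for every cover of $E^*$ by small intervals $U_i$, and $\dimH E^*\ge d$. Letting $\tau\to0$ and $\chi\to1/\gamma$, we obtain $\dimH E^*\ge\gamma/(2+\gamma)$.
\end{proof}

\section{Examples}\label{sec:examples}
Our first example is the pulsatile forcing of~\cite{GKC}. Let $f$ be any smooth function with $f(0)>0>f(\theta)$, let $I=0$, and let $\lambda>0$ be the amplitude. If $P$ is a square wave with duty cycle in $(0,1)$, then $\dimH E=0$. Now replace the square wave by the smooth pulse $P(t)=1+\cos(2\pi t/T)$. The firing rate vanishes for small $\lambda$ and is positive for large $\lambda$, so theorem~\ref{theo:main} \emph{iii)} gives $\dimH E=1/5$.

The second example is the leaky model of~\cite{KHR},
\[
\dot x=-x+\lambda+A\cos(2\pi t/T),\qquad\theta=1 .
\]
Conditions H.1--H.3 hold on $\Lambda=(A,1+A)$. On any subinterval where $r$ is not constant, $E$ has dimension $1/5$. For $0<A\le1/2$ this applies to $\Lambda$ itself, which contains the onset of firing. For $\lambda>1+A$ condition H.2 fails, and the firing maps form an analytic family of circle diffeomorphisms. By Herman's theorem~\cite{Her}, the rotation number of such a family is irrational on a set of positive measure unless it is constant. So H.2 is needed in theorem~\ref{theo:main}.

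The third example is the Arnold family
\[
\mathcal A_\lambda(x)=x+\lambda+\frac K{2\pi}\sin2\pi x,\qquad K>1 .
\]
The upper endpoint of its rotation interval is the rotation number of $G_\lambda(x)=\max_{x'\le x}\mathcal A_\lambda(x')$; see~\cite{Boyl}. This is the inverse of a simple map with exponent $1/2$, and $G_\lambda=G_0+\lambda$. By theorem~\ref{theo:maps}, the set of $\lambda$ for which the endpoint is irrational has dimension exactly $1/5$. This sharpens, for this family, the measure zero theorem of~\cite{Swi}.\\

In the last example one trajectory grazes the threshold $m$ times in a row, and it does so for a whole interval of parameters.

\begin{proof}[Proof of theorem~\ref{theo:main} iv)]
Take $f(x)=-x$, $\theta=1$, $P=1$ and $t_i=i\log2$ for $1\le i\le m$. Choose a positive function $I\in C^\infty(\RR)$ such that
\begin{itemize}
\item $I=2$ outside $[t_1-1,t_m+1]$, and $I(t)=1-(t-t_i)$ near each $t_i$;
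\item $I-1$ has exactly $2m$ zeros, all simple;
\item $\int_{t_i}^{t_{i+1}}e^tI(t)\,dt=e^{t_{i+1}}$ for $i<m$.
\end{itemize}
The last condition is met by adjusting the height of the hump of $I$ before $t_{i+1}$. We first consider this single, non-periodic burst, with $|\lambda|$ small.

The function $v_\lambda$ passes from positive to negative values exactly at the times $t_i+\lambda$. For $i<m$, the quantity
\[
\int_{t_i+\lambda}^{t_{i+1}+\lambda}e^t\big(I(t)+\lambda\big)\,dt-e^{t_{i+1}+\lambda}
\]
vanishes at $\lambda=0$, and its derivative is $e^{t_{i+1}+\lambda}-2e^{t_i+\lambda}=0$. In the notation of proposition~\ref{pro:gap}, this means that $\Gamma(t_{i+1}+\lambda)=t_i+\lambda$. So the successive local maxima of $\Gamma$ are increasing, and the firing map has exactly $m$ jumps,
\[
b_1=\Gamma(t_1+\lambda),\qquad b_{i+1}=t_i+\lambda=F_\lambda(b_i)\quad(i<m).
\]
Each has exponent $1/2$, and there are no breaks.

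Away from the burst, $F_\lambda$ is the translation by $\ell=\log\frac{2+\lambda}{1+\lambda}$. Define
\[
\Phi_\lambda(t)=F_\lambda^{2k}(t-k\ell)-k\ell,
\]
which is independent of $k$ for large $k$ and commutes with $R_\ell$. A train with spike times $t+j\ell$ before the burst has spike times $\Phi_\lambda(t)+j\ell$ after it, with the same numbering $j$. Since $F_\lambda$ is injective, an orbit meets a jump only if it passes through $b_1$. Hence $\Phi_\lambda$ has one jump modulo $\ell$ and is smooth elsewhere. To the left of the jump, $m$ square roots are composed. So there $\Phi_\lambda$ is a smooth function, with nonzero derivative, of the $2^m$-th root of the distance to the jump.

Now repeat the burst with a large period $T$. Conditions H.1--H.3 hold for small $|\lambda|$. The maps
\[
\Psi_\lambda(x)=\big(\Phi_\lambda(\ell x)-T\big)/\ell
\]
are simple with exponent $\gamma=1-2^{-m}$. If spike number $j$ occurs at time $\ell(x+j)$ before the first burst, then after $N$ bursts it occurs at time $NT+\ell(\Psi_\lambda^N(x)+j)$. Therefore $\rho(\Psi_\lambda)=-\eta(\lambda)$. Over one period, the inverse of $\Phi_\lambda$ is, up to translations, a composition of a bounded number of maps $G_\lambda$. These are Lipschitz in $t$ and $\lambda$, so the family $\Psi_\lambda$ satisfies C.1.

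The number $\rho(\Psi_0)$ is a continuous and unbounded function of $T$, so we can choose $T$ to make it irrational. By part \emph{i)}, $E$ contains no interval, and hence $\eta$ is not constant near $\lambda=0$. Theorem~\ref{theo:maps} \emph{b)} now gives
\[
\dimH E\ge\frac{\gamma}{2+\gamma}=\frac{2^m-1}{3\cdot2^m-1}.\qedhere
\]
\end{proof}

\section{Discussion}
We have shown that complete phase locking requires neither a monotonic field nor a square wave. Under H.1 and H.3, it is enough that the threshold be out of reach during part of the period. The size of the exceptional set, however, depends on how the input falls below the critical level. If it always does so by a jump, the iterates contract uniformly and the dimension is zero. A smooth crossing produces grazing, and with one such crossing per period the dimension is $1/5$. The rotation numbers responsible for this value have very rapidly growing partial quotients, so we do not expect it to be visible in simulations.

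Some questions remain open. We do not know whether a single input attains the value $1/3$, or whether $\dimH E\ge1/5$ for every smooth input with non-constant firing rate. We have not treated inputs that violate H.1, for which the firing map need not be monotone. Finally, at this level of generality we make no claim about the uniqueness or global stability of the locked orbit, which in~\cite{GKC} rest on contraction.

\end{document}
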